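\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand\A{{\mathbb A}}
\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cB{{\mathcal B}}
\newcommand\cD{{\mathcal D}}
\newcommand\cP{{\mathcal P}}
\newcommand\cS{{\mathcal S}}
\newcommand\fo{{\mathfrak o}}
\newcommand\fS{{\mathfrak S}}
\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\BG{\mathrm{I_2G}}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\QH}{QH}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ev}{ev}

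\begin{document}

\title{Quantum cohomology of bisymplectic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be the variety of $k$-dimensional subspaces of $\C^{2n}$ which
are isotropic for a general pencil of skew-symmetric forms. For all
$1\leq k\leq n$, we give generators and relations for the rational
cohomology ring and the small quantum cohomology ring of $X$, including
the classes which do not come from the ambient Grassmannian. We also
identify the equivariant quantum cohomology ring of $X$ with a pullback
of the Procesi bundle on the Hilbert scheme of $n$ points in the plane.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $V$ be a complex vector space of dimension $2n$ carrying two general
skew-symmetric forms, and let $1\leq k\leq n$. The {\em bisymplectic
Grassmannian} $X=\BG(k,2n)$ consists of the $k$-dimensional subspaces of
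$V$ on which both forms vanish. It is a Fano manifold, which is not
homogeneous when $1<k<n$. Its cohomology differs from that of the
symplectic Grassmannian $\IG(k,2n)$ in a basic respect: as soon as
$k\geq 2$, the Chern classes of the tautological bundle fail to generate
it. In this paper we find presentations of the cohomology ring
$\HH^*(X,\Q)$ and of the small quantum cohomology ring $\QH(X)$, for all
$k$ and $n$.

For $\IG(k,2n)$, this problem was solved by Buch, Kresch, and Tamvakis
\cite{BKT}. The two extreme bisymplectic Grassmannians are
$\BG(1,2n)={\mathbb P}^{2n-1}$ and, by a theorem of Kuznetsov \cite{K},
$\BG(n,2n)\cong({\mathbb P}^1)^n$. Benedetti \cite{B} described the
torus action on $X$ and computed its Betti numbers. He proved a Chevalley
formula for $k=2$, gave a presentation of $\HH^*(\BG(2,6))$, and proposed
to extend these results to general $k$. When $k=2$, the variety $X$ is a
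hyperplane section of a coadjoint variety; its monodromy and a
presentation of its small quantum ring are found in recent work of
Benedetti, Billi, and Perrin \cite{BBP}. In that case the Lefschetz
theorem confines the non-ambient classes to the middle degree. For
$3\leq k<n$ they occur in many degrees, and we know of no earlier
presentation, even of the classical ring. The Betti numbers of the
analogous varieties for odd dimensional $V$ are computed by Fonarev and
Kuznetsov \cite{FK}.

Our main result is Theorem \ref{mainthm}. It states that $\QH(X)$ is
generated by the Chern classes together with the classes of $n$ copies of
$\BG(k-1,2n-2)$ inside $X$, subject to four explicit families of
relations. As a consequence, the monodromy group acts through the
symmetric group $\fS_n$, the representations which occur are indexed by
the partitions $(n-m,m)$ with $2m\leq k$, and the multiplicity space of
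$(n-m,m)$ is the ambient quantum cohomology ring of $\BG(k-2m,2n-4m)$.
The latter ring is a complete intersection with the Betti numbers of an
ordinary Grassmannian. We also deduce that $\QH(X)$ is not semisimple
when $k$ is even and less than $n$.

The only enumerative input is the mirror theorem for zero loci in
Grassmannians \cite{BCK, CK, W}. We use it, in the manner of Givental
\cite{G}, to find the eigenvalues of equivariant quantum multiplication
by the hyperplane class. They are given by Bethe equations, like those
which arise in the gauged linear sigma model of $\IG(k,2n)$ \cite{GSZ}.
The algebra defined by these equations has the right rank, but it is too
small. We prove, by comparing discriminants, that the equivariant quantum
ring is its {\em normalization}. The non-ambient classes then appear as
square roots, and their products are obtained without counting any
curves.

\section{Preliminary Results}
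\label{prelims}

\subsection{}
\label{geom}
All cohomology groups have rational coefficients and are graded by
complex codimension. Fix $1\leq k\leq n$ and set $r=n-k$. Choose a basis
$e_{\pm1},\ldots,e_{\pm n}$ of $V$ and distinct complex numbers
$a_1,\ldots,a_n$, and let
\[
\omega=\sum_i e_i^*\wedge e_{-i}^*, \qquad
\omega'=\sum_i a_i\,e_i^*\wedge e_{-i}^*.
\]
A general pencil is spanned by two such forms. Let $\cS$ be the
tautological subbundle on $\Gr(k,V)$. Then $X=\BG(k,2n)$ is the zero locus
of the section $(\omega,\omega')$ of $(\wedge^2\cS^*)^{\oplus 2}$. We
write $\cS^\perp$ for the orthogonal complement of $\cS$ with respect to
$\omega$.

We recall some facts from \cite[\S 2]{B}. The torus $T=(\C^*)^n$ acts on
$X$, with weight $\mp t_i$ on $e_{\pm i}$. There are
\[
N=2^k\binom nk
\]
fixed points. They correspond to the vectors
$p=(\eps_1,\ldots,\eps_n)\in\{0,\pm1\}^n$ with $k$ nonzero entries, the
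point $p$ being the span of the $e_{\eps_i i}$ with $\eps_i\neq0$. The
weights $\xi_1,\ldots,\xi_k$ of $\cS^*$ at $p$ are the nonzero terms among
the $\eps_it_i$. The weights of the tangent space at $p$ are
\begin{equation}
\label{weights}
2\xi_j \quad\text{and}\quad \xi_j\pm t_l,
\qquad\text{for } 1\leq j\leq k \text{ and } \eps_l=0.
\end{equation}
Indeed, on the two-dimensional weight space of $T_p\Gr(k,V)$ with weight
$\eps_it_i+\eps_jt_j$, where $i\neq j$ and $\eps_i\eps_j\neq0$, the
differential of the section has determinant $\pm(a_i-a_j)$. Thus $X$ is
smooth of dimension
\[
D=k(2r+1)
\]
at every fixed point, and hence everywhere. Its first Chern class is
$(2r+2)\,c_1(\cS^*)$.

The ring $\HH_T^*(X)$ is free over $\Q[t]=\Q[t_1,\ldots,t_n]$, and a class
is determined by its restrictions to the fixed points. Let
$h=c_1^T(\cS^*)$. The restrictions $h_p=\sum\eps_it_i$ are distinct, so
$1,h,\ldots,h^{N-1}$ is a basis of $\HH_T^*(X)\otimes K$ over the field
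$K=\Q(t)$. We put
\[
f(y)=\prod_{i=1}^n(y-t_i^2)
\qquad\text{and}\qquad
R_p(y)=\prod_{\eps_l=0}(y-t_l^2).
\]

For $1\leq i\leq n$, let $W_{\pm i}\subset X$ be the locus of subspaces
which contain $e_{\pm i}$. It is isomorphic to $\BG(k-1,2n-2)$ and has
codimension $2r+1$. Here $\BG(0,2r)$ is understood to be a point. By
(\ref{weights}),
\begin{equation}
\label{Wclass}
[W_{\pm i}]_p=
\begin{cases}
\pm 2t_i\,R_p(t_i^2) & \text{if $\eps_i=\pm1$},\\
0 & \text{otherwise}.
\end{cases}
\end{equation}
For $j\leq k$, the locus $W_1\cap\cdots\cap W_j$ is a copy of
$\BG(k-j,2n-2j)$, and restriction to the fixed points shows that
\begin{equation}
\label{Wprod}
[W_1\cap\cdots\cap W_j]=[W_1]\cdots[W_j].
\end{equation}
The connected group $\mathrm{SL}_2^n$ acts on $X$ and moves $W_i$ to
$W_{-i}$. These two varieties therefore have the same class in $\HH^*(X)$.

\subsection{}
Let $q$ be a variable of degree $2r+2$, which records the degree of a
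curve in the Pl\"ucker embedding, and set $\Gamma=\Q[t,q]$. The
equivariant quantum cohomology ring $\QH_T(X)$ is a graded
$\Gamma$-algebra with underlying module $\HH_T^*(X)[q]$. It specializes to
$\QH(X)$ at $t=0$ and to $\HH_T^*(X)$ at $q=0$. We write $*$ for the
quantum product when it has to be distinguished from the cup product.

Let $z$ be a further variable. Givental's operator \cite{G} is defined by
\[
\Psi(\gamma)=\gamma+\sum_{d>0}q^d\,(\ev_1)_*
\left(\frac{\ev_2^*\gamma}{z-\psi_1}\cap
[\overline{M}_{0,2}(X,d)]^{\mathrm{vir}}\right),
\]
and satisfies the differential equation
\begin{equation}
\label{qde}
(h+zq\partial_q)\,\Psi(\gamma)=\Psi(h*\gamma+zq\partial_q\gamma).
\end{equation}
By virtual localization \cite{GP}, each coefficient of $q^d$ in
$\Psi(\gamma)_p$ is a rational function of $z$, for
$\gamma\in\HH^*_T(X)$. We expand these functions at $z=0$, and so regard
$\Psi(\gamma)_p$ as an element of $K((z))[[q]]$.

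Let $J_p=\Psi(1)_p$. The {\em mirror theorem} for $X$ states that
\begin{equation}
\label{mirror}
J_p=\sum_{d\in\Z_{\geq0}^k}q^{|d|}\,H_d\,
\prod_{i<j}\frac{\xi_i-\xi_j+(d_i-d_j)z}{\xi_i-\xi_j}\,,
\end{equation}
where $|d|=d_1+\cdots+d_k$ and
\[
H_d=(-1)^{(k-1)|d|}\,
\frac{\prod_{i<j}\prod_{m=1}^{d_i+d_j}(\xi_i+\xi_j+mz)^2}
{\prod_i\prod_{m=1}^{d_i}f\bigl((\xi_i+mz)^2\bigr)}\,.
\]
Formulas of this kind are due to Bertram, Ciocan-Fontanine, and Kim
\cite{BCK}. The equivariant statement follows from \cite[Theorem 1.2.2 and
Corollary 1.5.1]{CK} and \cite[Theorem 1.1.1 and \S 6]{W}, applied to the
globally generated bundle $(\wedge^2\cS^*)^{\oplus2}$. There is no change
of variables, because $\deg q\geq2$. The theory twisted by this bundle
computes the pushforward of $\Psi(1)$ to $\Gr(k,V)$ \cite{KKP}. This loses
no information, since at $p$ the pushforward multiplies a class by the
nonzero element $\prod_{i<j}(\xi_i+\xi_j)^2$.

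\subsection{}
\label{polys}
We next introduce the polynomials which occur in our relations. In this
subsection, $k$ and $r$ are any nonnegative integers and $n=k+r$. Let
\[
\Lambda=\Q[c_1,\ldots,c_k,\,b_1,\ldots,b_r,\,q],
\]
graded by $\deg c_j=j$, $\deg b_j=2j$, and $\deg q=2r+2$. We agree that
$c_0=b_0=1$. Define $E,O,R,G\in\Lambda[y]$ by
\[
\sum_{j=0}^kc_jx^{k-j}=E(x^2)+x\,O(x^2),\qquad
R=\sum_{j=0}^rb_jy^{r-j},\qquad G=yR+q,
\]
and set
\begin{align*}
F&=(-1)^k\bigl(RE^2-GO^2\bigr),\\
U&=(-1)^k\bigl(2RG\,(E'O-EO')+(R'G-RG')\,EO\bigr),
\end{align*}
where a prime denotes the derivative in $y$. All these polynomials are
homogeneous if $\deg y=2$, and $F$ is monic of degree $n$ in $y$.

Let $u$ be a variable of degree $2r+1$, and let
$Z\subset\A^2\times\Spec\Lambda$ be the subscheme with equations
\begin{equation}
\label{Zeq}
u^2=R(y)G(y),\qquad u\,O(y)=R(y)E(y),\qquad u\,E(y)=G(y)O(y).
\end{equation}

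\begin{lemma}
\label{Zlemma}
{\rm (a)} The coordinate ring of $Z$ is a free $\Lambda$-module of rank
$n$. A basis consists of the $y^a$ for $0\leq a<n-\lfloor k/2\rfloor$ and
the $y^au$ for $0\leq a<\lfloor k/2\rfloor$.

{\rm (b)} The identity $U(y)=u\,F'(y)$ holds on $Z$.
\end{lemma}
\begin{proof}
The ring $\Lambda[y,u]/(u^2-RG)$ is free over $\Lambda[y]$ with basis
$1,u$. In this ring,
\[
u(uO-RE)=-R(uE-GO)\qquad\text{and}\qquad u(uE-GO)=-G(uO-RE).
\]
The coordinate ring of $Z$ is therefore the cokernel of a $2\times2$
matrix over $\Lambda[y]$ with determinant $\pm F$. As $F$ is monic, this
matrix is injective on every fiber over $\Spec\Lambda$, and its cokernel
is finite and flat of rank $n$. When $c$, $b$, and $q$ are set to zero,
the two elements $uO-RE$ and $uE-GO$ become $y^{n-\lfloor k/2\rfloor}$ and
$y^{\lfloor k/2\rfloor}u$, up to order and sign. Part (a) follows from the
graded Nakayama lemma. For (b), we have
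\begin{align*}
(-1)^kuF'&=(R'E+2RE')\,uE-(G'O+2GO')\,uO\\
&=(R'E+2RE')\,GO-(G'O+2GO')\,RE=(-1)^kU. \qedhere
\end{align*}
\end{proof}

Let $C(k,r)$ be the quotient of $\Lambda$ by all coefficients of
$F(y)-y^n$, together with the coefficients of $y^0,\ldots,y^{n-2}$ in
$U(y)$. We write $\overline C(k,r)=C(k,r)/(q)$.

\begin{prop}
\label{ciprop}
The ring $\overline C(k,r)$ is a graded complete intersection, with
Hilbert series
\[
\prod_{j=1}^k\frac{1-s^{2r+1+j}}{1-s^j}\,.
\]
In particular, it has dimension $\binom{k+2r+1}{k}$, and its socle is its
component of degree $k(2r+1)$. It is generated by the $b_j$ and the $c_j$
with $j\leq 2r+1$.
\end{prop}
\begin{proof}
Put $q=0$, and write $\sum c_jx^{k-j}=\prod(x+x_j)$ and
$R=\prod(y-\rho_l)$. Then $F=R\prod(y-x_j^2)$ and
$E(x_j^2)=x_jO(x_j^2)$. It follows that the $n$ points
\begin{equation}
\label{npoints}
(y,u)=\bigl(x_j^2,\,x_jR(x_j^2)\bigr)\qquad\text{and}\qquad
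(y,u)=(\rho_l,0)
\end{equation}
satisfy (\ref{Zeq}). Summation over these points is a $\Q[c,b]$-linear
functional $\tau$ on the coordinate ring of $Z\cap\{q=0\}$. Set
\[
\al_a=\tau(y^a)=\sum_jx_j^{2a}+\sum_l\rho_l^a,\qquad
\beta_a=\tau(y^au)=\sum_jx_j^{2a+1}R(x_j^2).
\]
For general $x_j$ and $\rho_l$ the roots of $F$ are simple, and by Lemma
\ref{Zlemma}(b) the residues of $U/F$ are the $u$-coordinates of the
points (\ref{npoints}). Hence
\[
\frac{U}{F}=(\text{a polynomial in $y$})+\sum_{a\geq0}\beta_a\,y^{-a-1}
\]
in $\Q[c,b]((y^{-1}))$. By Newton's identities, the coefficients of
$F-y^n$ generate the same ideal as the $\al_a$ with $a\geq1$. Modulo this
ideal, $\beta_a$ is the coefficient of $y^{n-1-a}$ in $U$. The ideal of
$\overline C(k,r)$ in $\Q[c,b]$ is thus generated by the $\al_a$ and
$\beta_a$ with $a\geq1$. In other words, it is the image of the linear map
$g\mapsto\tau(yg)$. Lemma \ref{Zlemma}(a) now shows that it is generated
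by the $n$ elements
\[
\al_1,\ldots,\al_{n-\lfloor k/2\rfloor},\quad
\beta_1,\ldots,\beta_{\lfloor k/2\rfloor}.
\]
The equation $F=y^n$ forces all $x_j$ and $\rho_l$ to vanish, so these
elements form a regular sequence. Their degrees are $2,4,\ldots,2r$ and
$2r+2,2r+3,\ldots,2r+k+1$, and this gives the Hilbert series. Finally, if
$2r+2\leq j\leq k$, the relation of degree $j$ is the $j$-th power sum of
$x_1,\ldots,x_k$ modulo the ideal $(b_1,\ldots,b_r)$. It contains the term
$\pm jc_j$, and can be used to eliminate $c_j$.
\end{proof}

\section{Equivariant quantum cohomology of $\BG(k,2n)$}
\label{equiv}

\subsection{}
Return to the notation of \S\ref{geom}. The {\em Bethe algebra} $\cB$ is
the quotient of $\Lambda[t]$ by the coefficients of $F(y)-f(y)$. As we
have just seen, $\cB/(t,q)$ has finite dimension. So $\cB$ is a complete
intersection which is free over $\Gamma$, and the degrees of a homogeneous
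basis are counted by
\[
\frac{\prod_{i=1}^n(1-s^{2i})}
{\prod_{i=1}^k(1-s^i)\prod_{i=1}^r(1-s^{2i})}\,.
\]
This is a palindromic polynomial of degree $D+\binom k2$, with value $N$
at $s=1$.

Let $p$ be a fixed point. Each $\xi_i$ is a simple root of $f(x^2)$.
Therefore the equations
\begin{equation}
\label{bethe}
f(x_i^2)=(-1)^{k-1}q\prod_{j\neq i}(x_i+x_j)^2,\qquad 1\leq i\leq k,
\end{equation}
have a unique solution in $K[[q]]$ with $x_i\equiv\xi_i$ modulo $q$.
Specialize the $c_j$ to the elementary symmetric functions of this
solution. Then $O(x_i^2)=\prod_{j\neq i}(x_i+x_j)$, and (\ref{bethe}) says
that the monic polynomial $f+(-1)^kqO^2$ is divisible by
$\prod(y-x_i^2)=(-1)^k(E^2-yO^2)$. If we specialize $R$ to the quotient,
we obtain $F=f$. We have thus defined a homomorphism
$\pi_p:\cB\to K[[q]]$. It sends $R$ to $R_p$ modulo $q$, and $c_1$ to
\[
\la_p=x_1+\cdots+x_k\in h_p+qK[[q]].
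\]
The $N$ series $\la_p$ are distinct. Hence the characteristic polynomial
of multiplication by $c_1$ on $\cB$ is
\[
\chi(s)=\prod_p(s-\la_p)\in\Gamma[s].
\]

\begin{prop}
\label{charpoly}
The characteristic polynomial of multiplication by $h$ on $\QH_T(X)$ is
equal to $\chi$.
\end{prop}
\begin{proof}
Fix $p$. For a power series $g\in K[[\delta_1,\ldots,\delta_k,z,q]]$, set
\[
\langle g\rangle=\sum_{d\in\Z_{\geq 0}^k}q^{|d|}\,H_d\;
g|_{\delta=dz}\ \in K((z))[[q]],
\]
and let $g^\circ\in K[[q]]$ be the value of $g$ at $z=0$ and
$\delta_i=x_i-\xi_i$. We claim that
\begin{equation}
\label{saddle}
\langle g\rangle/\langle1\rangle\in K[[z,q]],
\quad\text{with value $g^\circ$ at $z=0$.}
\end{equation}
Write $f((\xi_i+\delta_i)^2)=\delta_i\,\kappa_i(\delta_i)$, where
$\kappa_i(0)\neq0$, and let
\[
\eta_i=\frac{(-1)^{k-1}}{\kappa_i(\delta_i+z)}\,
\prod_{j\neq i}(\xi_i+\xi_j+\delta_i+\delta_j+z)^2.
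\]
Let $\sigma_i$ denote the substitution $\delta_i\mapsto\delta_i+z$. If
$d'$ is obtained from $d$ by adding $1$ to $d_i$, then
$d_i'z\,H_{d'}=H_d\;\eta_i|_{\delta=dz}$. This recurrence and the
equations (\ref{bethe}) give, respectively,
\[
\langle\delta_ig\rangle=q\,\langle\eta_i\,\sigma_i(g)\rangle
\qquad\text{and}\qquad
(\delta_ig)^\circ=q\,(\eta_i\,\sigma_i(g))^\circ.
\]
Now write $g=g_0+\sum\delta_ig_i$ with $g_0\in K[[z,q]]$, and put
$\tilde g=\sum\eta_i\,\sigma_i(g_i)$. Then
\[
\langle g\rangle=g_0\,\langle1\rangle+q\,\langle\tilde g\rangle
\qquad\text{and}\qquad
g^\circ=g_0|_{z=0}+q\,\tilde g^\circ.
\]
Repeating this step with $\tilde g$, and passing to the $q$-adic limit,
proves (\ref{saddle}).

Let $v=\prod_{i<j}(\xi_i-\xi_j+\delta_i-\delta_j)/(\xi_i-\xi_j)$, which is
a unit, and let $\Theta=h_p+zq\partial_q$. By (\ref{mirror}) we have
$\Theta^mJ_p=\langle v\,(h_p+\delta_1+\cdots+\delta_k)^m\rangle$. It
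follows from (\ref{saddle}) that $(\Theta^mJ_p)/J_p$ lies in $K[[z,q]]$
and has the value $\la_p^m$ at $z=0$.

Consider the operator $\nabla=(h*{})+zq\partial_q$ on
$\HH_T^*(X)\otimes K[[z,q]]$. Modulo $z$, the element $\nabla^m1$ is the
$m$-th quantum power of $h$. The elements $\nabla^m1$ with $m<N$ form a
basis, since they do so modulo $(z,q)$. We may therefore write
\[
\nabla^N1=\sum_{m<N}\mu_m\,\nabla^m1,\qquad \mu_m\in K[[z,q]],
\]
and $s^N-\sum\mu_m|_{z=0}\,s^m$ is the characteristic polynomial of $h$.
Applying $\Psi$ and using (\ref{qde}) gives
$\Theta^NJ_p=\sum\mu_m\Theta^mJ_p$. We divide by $J_p$ and set $z=0$ to
see that $\la_p$ is a root of this polynomial. This holds for each of the
$N$ fixed points.
\end{proof}

Since $\chi$ is separable, both $\cB$ and $\QH_T(X)$ embed in the
$\Q(t,q)$-algebra
\[
L=\Q(t,q)[s]/(\chi),
\]
with $c_1$ and $h$ mapping to $s$, and each of them spans $L$. The two
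gradings agree after the discriminant of $\chi$ is inverted. The map
$\pi_p$ extends to a homomorphism $L\to K((q))$, and an element of $L$ is
invertible if no $\pi_p$ sends it to zero. As the powers of $h$ span
$\QH_T(X)\otimes_\Gamma K[[q]]$, the map $\pi_p$ sends $\QH_T(X)$ into
$K[[q]]$, and modulo $q$ it is restriction to the point $p$.

\subsection{}
We call the linear forms $t_i$ and $t_i\pm t_j$, for $i<j$, the
{\em roots}, and denote their product by $\varpi$.

\begin{lemma}
\label{disclemma}
The discriminant of $\chi$ is divisible by at most $N\binom k2$ roots,
counted with multiplicity.
\end{lemma}
\begin{proof}
Fix a root $\al$, and let $\fo$ be the local ring of $\Q[t]$ at $(\al)$.
Call two fixed points $p$ and $p'$ equivalent if $h_p\equiv h_{p'}$ modulo
$\al$. Each class has at most two elements. For $\al=t_i$, the two points
of a pair differ in the sign of $\eps_i$. For $\al=t_i-t_j$, they differ
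only in $(\eps_i,\eps_j)$, and the possibilities are
\[
(1,0)\sim(0,1),\qquad(-1,0)\sim(0,-1),\qquad(1,-1)\sim(-1,1).
\]
The list for $\al=t_i+t_j$ is obtained by changing the sign of $\eps_j$.
We say that the pairs of the third kind are {\em special}. The total
number of special pairs, over all roots, is
\[
n(n-1)\,2^{k-2}\binom{n-2}{k-2}=\frac N2\binom k2.
\]

By Hensel's lemma, $\chi$ factors over $\fo[[q]]$ into monic polynomials,
one for each class, whose mutual resultants are units. Hence
$\la_p+\la_{p'}$ and $(\la_p-\la_{p'})^2$ lie in $\fo[[q]]$ for each pair
$\{p,p'\}$, and the discriminant of $\chi$ is a unit times the product of
these squares. The element $\al$ is prime in $\fo[[q]]$. It divides each
square at most twice, because the constant term of the square is a nonzero
rational multiple of $\al^2$. It remains to show that $\al$ does not
divide $(\la_p-\la_{p'})^2$ when the pair is not special.

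Let $\ell_p$ be the coefficient of $q$ in $\la_p$. From (\ref{bethe}) we
compute that
\[
\ell_p=(-1)^{k-1}\sum_{i=1}^k\frac{1}{2\xi_i\,R_p(\xi_i^2)}\,
\prod_{j\neq i}\frac{\xi_i+\xi_j}{\xi_i-\xi_j}\,.
\]
If the pair is not special, then $\al$ is proportional to exactly one of
the weights (\ref{weights}), and to none of the $\xi_i\pm\xi_j$ with
$i\neq j$. So $\ell_p$ has a simple pole along $\al$. The same is true of
$\ell_p-\ell_{p'}$, since $\ell_p+\ell_{p'}\in\fo$. The coefficient of $q$
in $(\la_p-\la_{p'})^2$ equals $2(h_p-h_{p'})(\ell_p-\ell_{p'})$, and is
therefore a unit of $\fo$.
\end{proof}

\begin{thm}[Normalization]
\label{normthm}
The ring $\QH_T(X)$ is the integral closure of $\Gamma$ in $L$. It is thus
the normalization of the Bethe algebra $\cB$.
\end{thm}
\begin{proof}
For a graded $\Gamma$-algebra $A$ which is free of rank $N$, let
$\disc(A)$ be the determinant of the trace form in a homogeneous basis.
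Its degree is twice the sum of the degrees of the basis elements. For
$A=\cB$ and $A=\QH_T(X)$ it is nonzero, since $\chi$ is separable.
Poincar\'e duality on $X$ and the symmetry of the degrees in $\cB$ give
\[
\deg\disc(\QH_T(X))=ND
\qquad\text{and}\qquad
\deg\disc(\cB)=ND+N\binom k2.
\]
Write $\disc(\cB)=\mathfrak d\,\mathfrak d'$, where $\mathfrak d'$ is a
product of roots and $\mathfrak d$ is prime to $\varpi$. The polynomial
$\disc(\cB)$ divides the discriminant of $\chi$, because
$\Gamma[c_1]\subset\cB$. Lemma \ref{disclemma} therefore implies that
$\deg\mathfrak d\geq ND$.

The map which sends $t$ to the coefficients of $f$ is \'etale where
$\varpi\neq0$. By base change, $\cB[\varpi^{-1}]$ is \'etale over the
polynomial ring $\Lambda$, and so it is integrally closed in $L$. As
$\QH_T(X)$ is finite over $\Gamma$, we obtain an inclusion
\begin{equation}
\label{incl}
\QH_T(X)[\varpi^{-1}]\subset\cB[\varpi^{-1}].
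\end{equation}
If $\theta\in\Gamma[\varpi^{-1}]$ is its determinant, then
$\disc(\QH_T(X))=\theta^2\,\mathfrak d\,\mathfrak d'$. Thus $\mathfrak d$
divides $\disc(\QH_T(X))$ in $\Gamma$. Comparing degrees, we find that
these two polynomials agree up to a constant.

There are two consequences. First, $\theta$ is a unit, so (\ref{incl}) is
an equality. Second, no root divides $\disc(\QH_T(X))$, so $\QH_T(X)$ is
\'etale over $\Gamma$ at the generic point of each root hyperplane. Hence
the localization of $\QH_T(X)$ at every height one prime of $\Gamma$ is
integrally closed in $L$. A free $\Gamma$-module is the intersection of
these localizations, and the theorem follows.
\end{proof}

\begin{cor}
\label{ucor}
The ring $\QH_T(X)$ contains $\cB$ as a graded subring. We have
$b_j=c_{2j}^T(\cS^\perp/\cS)$ and $c_j\equiv c_j^T(\cS^*)$ modulo $q$,
with equality for $j\leq2r+1$. Moreover, if
\[
u_i=\tfrac12\bigl([W_i]+[W_{-i}]\bigr)\in\HH_T^*(X),
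\]
then each of the $n$ points $(y,u)=(t_i^2,u_i)$ satisfies the equations
{\rm (\ref{Zeq})} in $\QH_T(X)$.
\end{cor}
\begin{proof}
The inclusion follows from Theorem \ref{normthm}. Applying the maps
$\pi_p$ at $q=0$ identifies $b_j$ and $c_j$ modulo $q$, and no multiple of
$q$ can occur in degrees less than $2r+2$.

At $q=0$, the map $\pi_p$ sends $2t_i\,O(t_i^2)$ to
$\prod(\xi_j+t_i)-\prod(\xi_j-t_i)$, which is nonzero. We may therefore
form the element $w=(RE/O)(t_i^2)$ of $L$. Since $F(t_i^2)=f(t_i^2)=0$,
the point $(t_i^2,w)$ satisfies all three equations (\ref{Zeq}). The first
of them shows that $w$ is integral over $\cB$, so $w\in\QH_T(X)$. It is
homogeneous of degree $2r+1$, and hence lies in $\HH_T^*(X)$. If
$\eps_i=0$, then $w_p=0$, because $R_p(t_i^2)=0$. If $\eps_i\neq0$, then
$E(t_i^2)$ and $\eps_it_i\,O(t_i^2)$ have the same restriction to $p$, so
$w_p=\eps_it_i\,R_p(t_i^2)$. By (\ref{Wclass}), we conclude that $w=u_i$.
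\end{proof}

\section{Generators and relations for $\BG(k,2n)$}
\label{pres}

\subsection{}
For $0\leq 2m\leq n$, let $\cD_m\subset\Q[u_1,\ldots,u_n]$ be the span of
the products
\begin{equation}
\label{specht}
\Delta=(u_{i_1}-u_{j_1})\cdots(u_{i_m}-u_{j_m})
\end{equation}
in which the $2m$ indices are distinct. This is the Specht module of
$\fS_n$ for the partition $(n-m,m)$, of dimension
$\binom nm-\binom n{m-1}$. We will need the classical fact that the spaces
$\cD_m$ generate $\Q[u_1,\ldots,u_n]/(u_1^2,\ldots,u_n^2)$ as a module
over $\Q[u_1+\cdots+u_n]$. Indeed, this ring is the
$\mathfrak{sl}_2$-module $(\Q^2)^{\otimes n}$, with raising operator
$\sum u_i$, and by Schur--Weyl duality the $\cD_m$ are its spaces of
lowest weight vectors.

\begin{thm}[Presentation]
\label{mainthm}
Let $1\leq k\leq n$ and $r=n-k$, and let $F$ and $U$ be the polynomials of
\S\ref{polys}. The ring $\QH(\BG(k,2n))$ is the quotient of
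\[
\Q[c_1,\ldots,c_k,\,b_1,\ldots,b_r,\,u_1,\ldots,u_n,\,q]
\]
by the relations
\begin{gather}
F(y)=y^n, \tag{R1}\\
U(y)\equiv(u_1+\cdots+u_n)\,y^{n-1} \pmod{y^n}, \tag{R2}\\
u_i^2=q\,b_r \qquad\text{for } 1\leq i\leq n, \tag{R3}\\
c_l\,\Delta=0 \qquad\text{for } \Delta\in\cD_m,\ \ 0\leq l\leq k,\ \
l+2m>k. \tag{R4}
\end{gather}
The isomorphism is the unique $\Q[q]$-algebra map which sends $u_i$ to
$[W_i]$, $b_j$ to $c_{2j}(\cS^\perp/\cS)$, and $c_j$ to $c_j(\cS^*)$ for
$j\leq2r+1$. Setting $q=0$ gives a presentation of $\HH^*(\BG(k,2n),\Q)$,
in which $c_j=c_j(\cS^*)$ for all $j$.
\end{thm}
\begin{proof}
We first show that the elements of Corollary \ref{ucor} satisfy these
relations at $t=0$. Relation (R1) is the equation $F=f$, and (R3) is the
first equation in (\ref{Zeq}). For the others, note that the differences
$t_i^2-t_j^2$ with $i\neq j$ are not zero divisors in $\QH_T(X)$. A
polynomial in $\QH_T(X)[y]$ which vanishes at $t_i^2$ for all $i$ in a set
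$I$ is therefore divisible by $\prod_{i\in I}(y-t_i^2)$. Lemma
\ref{Zlemma}(b) gives $U(t_i^2)=u_if'(t_i^2)$, hence
\[
U(y)\equiv\sum_iu_i\prod_{j\neq i}(y-t_j^2)\pmod{f(y)},
\]
and this specializes to (R2). Next, let
\[
M=\begin{pmatrix}0&G\\R&0\end{pmatrix}
\qquad\text{and}\qquad
\phi=\begin{pmatrix}E\\O\end{pmatrix}.
\]
By (\ref{Zeq}), the vector $(M-u_i)\phi$ vanishes at $y=t_i^2$. The
matrices $M-u_i$ commute, so $\prod_{i\in I}(M-u_i)\,\phi$ vanishes at
$t_i^2$ for every $i\in I$. After setting $t=0$, it is divisible by
$y^{|I|}$. In (\ref{specht}), replace each factor $u_i-u_j$ by
$(M-u_j)-(M-u_i)$ and expand. We find that $\Delta E$ and $\Delta O$ are
divisible by $y^m$ in $\QH(X)[y]$. Equivalently, $\Delta\sum c_lx^{k-l}$
is divisible by $x^{2m}$, which is (R4).

Let $A$ be the ring defined by the presentation. We have obtained a graded
homomorphism $A\to\QH(X)$. The target is free over $\Q[q]$, so by the
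graded Nakayama lemma it is enough to prove that $A/(q)\to\HH^*(X)$ is an
isomorphism; compare \cite{ST}.

By (R4), the space $\cD_m$ maps to zero in $A$ if $2m>k$. Suppose that
$2m\leq k$. When the $c_l$ with $l>k-2m$ are set to zero, $E$ and $O$
become $y^m$ times the corresponding polynomials for the pair $(k-2m,r)$.
Thus $F$ and $U$ become $y^{2m}$ times their counterparts for this pair.
It follows from (R1), (R2), and (R4) that $\Lambda$ acts on
$\Lambda\cdot\cD_m\subset A$ through $C(k-2m,r)$. Multiplication therefore
gives a map
\begin{equation}
\label{decomp}
\bigoplus_{0\leq 2m\leq k}C(k-2m,r)\otimes\cD_m\longrightarrow A.
\end{equation}
This map is surjective modulo $q$, because $u_i^2=0$ in $A/(q)$, while
$\sum u_i$ lies in the image of $\Lambda$ by (R2). It now suffices to show
that the composite
\[
\Phi:\bigoplus_{0\leq 2m\leq k}\overline C(k-2m,r)\otimes\cD_m
\longrightarrow\HH^*(X)
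\]
is bijective.

The group $\fS_n$ acts on $\cB$ by permuting the $t_i$ and fixing
$\Lambda$. By Theorem \ref{normthm}, the action extends to $\QH_T(X)$,
where it permutes the elements $u_i=(RE/O)(t_i^2)$. It descends to
$\HH^*(X)$, and $\Phi$ is equivariant. The $\cD_m$ are absolutely
irreducible and pairwise nonisomorphic, so the kernel of $\Phi$ has the
form $\bigoplus I_m\otimes\cD_m$, with $I_m$ an ideal of
$\overline C(k-2m,r)$. If $I_m$ were nonzero, it would contain the socle.
By Proposition \ref{ciprop}, it would then contain $c_1^e$, where
$e=(k-2m)(2r+1)$. However, for
$\Delta=(u_1-u_2)\cdots(u_{2m-1}-u_{2m})$, equation (\ref{Wprod}) gives
\[
\int_Xc_1^e\,\Delta^2=(-2)^m\int_Xc_1^e\,u_1\cdots u_{2m}
=(-2)^m\deg\BG(k-2m,2n-4m)\neq0.
\]
Hence $\Phi$ is injective.

By Proposition \ref{ciprop}, the source of $\Phi$ has dimension
\[
\sum_{0\leq 2m\leq k}\left[\binom nm-\binom n{m-1}\right]
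\binom{k-2m+2r+1}{k-2m}
=\operatorname*{Res}_{s=0}\,
\frac{(1+s^2)^n(1-s^2)}{s^{k+1}(1-s)^{2r+2}}\,ds.
\]
The substitution $w=s/(1+s^2)$ turns this residue into
\[
\operatorname*{Res}_{w=0}\,\frac{dw}{w^{k+1}(1-2w)^{r+1}}
=2^k\binom nk=\dim\HH^*(X).
\]
Thus $\Phi$ is bijective, and $A\cong\QH(X)$. The uniqueness statement
follows from the last assertion of Proposition \ref{ciprop}, which shows
that the $c_j$ with $j>2r+1$ are not needed to generate $A$ over $\Q[q]$.
\end{proof}

Moving the parameters $a_1,\ldots,a_n$ along a path which permutes them
gives a monodromy automorphism of $\QH(X)$. It fixes the Chern classes and
permutes the $[W_i]$. Since these classes generate the ring, the monodromy
acts through $\fS_n$, by permuting the $u_i$.

\begin{cor}
\label{deccor}
There is an isomorphism of graded $\Lambda[\fS_n]$-modules
\[
\QH(\BG(k,2n))\cong\bigoplus_{0\leq2m\leq k}C(k-2m,r)\otimes\cD_m.
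\]
The monodromy invariant classes are exactly the restrictions of classes on
$\Gr(k,2n)$. They span a subring of $\QH(X)$ isomorphic to $C(k,r)$, and
have the Betti numbers of $\Gr(k,2n-k+1)$.
\end{cor}
\begin{proof}
The map (\ref{decomp}) is an isomorphism modulo $q$, and its target is
free over $\Q[q]$, so it is an isomorphism. The invariants form the
summand with $m=0$. Modulo $q$, this summand is generated by the Chern
classes of $\cS$, as those of $\cS^\perp/\cS$ are polynomials in them. The
Betti numbers are given by Proposition \ref{ciprop}.
\end{proof}

\begin{cor}
If $k$ is even and $k<n$, then the algebra $\QH(\BG(k,2n))/(q-1)$ is not
semisimple.
\end{cor}
\begin{proof}
Let $k=2m$ and take $\Delta$ as in (\ref{specht}). Since $r\geq1$, we have
$b_r=0$ in $C(0,r)=\Q[q]$. Corollary \ref{deccor} shows that $\Delta$ is
nonzero at $q=1$ and that $b_r\Delta=0$. On the other hand, (R3) gives
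$(u_i-u_j)^3=4qb_r(u_i-u_j)$. Therefore $\Delta^3=(4qb_r)^m\Delta=0$.
\end{proof}

\begin{remark}
(1) For $\BG(2,6)$, relations (R1) and (R2) include
\[
b_1=c_1^2-2c_2,\qquad b_1^2=c_2^2,\qquad c_1(b_1^2-2b_1c_2+3q)=0,
\]
and $u_1+u_2+u_3=c_1(2b_1-c_2)$. The nonzero eigenvalues of $c_1$ are the
fourth roots of $27q$ and of $-q$.

(2) For $\BG(3,8)$, Corollary \ref{deccor} says that the Poincar\'e
polynomial is that of $\Gr(3,6)$ plus $3s^3(1+s+s^2+s^3)$. The resulting
Betti numbers $1,1,2,6,6,6,6,2,1,1$ agree with those listed in \cite{B}.

(3) The redundant generators $c_j$ with $j>2r+1$ can differ from the Chern
classes in $\QH(X)$. For instance, on
$\BG(2,4)={\mathbb P}^1\times{\mathbb P}^1$ we have $c_2=c_2(\cS^*)+q$.
\end{remark}

\subsection{}
We finish by describing all relations in the equivariant ring. The
{\em isospectral Hilbert scheme} is the reduced fiber product
\[
Y_n=\bigl(\Hilb^n(\A^2)\times_{\Sym^n(\A^2)}(\A^2)^n\bigr)_{\mathrm{red}}.
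\]
Haiman \cite{H} proved that, in characteristic zero, $Y_n$ is
Cohen--Macaulay, and hence finite and flat of degree $n!$ over
$\Hilb^n(\A^2)$. The direct image of its structure sheaf is the Procesi
bundle. By Lemma \ref{Zlemma}(a), the family $Z$ defines a morphism
$\Spec\Lambda\to\Hilb^n(\A^2)$. Let $\cP$ be the pullback of the Procesi
bundle. It is a $\Lambda$-algebra, locally free of rank $n!$, and is
generated by the coordinates $y_i$, $u_i$ of the $n$ points.

\begin{thm}[Equivariant presentation]
There is an isomorphism of $\Lambda[t]$-algebras
\[
\QH_T(\BG(k,2n))\cong\cP[t_1,\ldots,t_n]/(t_1^2-y_1,\ldots,t_n^2-y_n),
\]
under which $u_i$ corresponds to $\frac12([W_i]+[W_{-i}])$.
\end{thm}
\begin{proof}
The scheme $\Spec\QH_T(X)$ is reduced. By Corollary \ref{ucor}, the points
$(t_i^2,u_i)$ are sections of $Z$ over it, and they are distinct on the
dense open set where $\varpi\neq0$. Their sum is thus the cycle of $Z$,
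and they define a morphism $\Spec\QH_T(X)\to Y_n$. This gives a
homomorphism from the right hand side to $\QH_T(X)$. It is surjective, by
Theorem \ref{mainthm} and the graded Nakayama lemma. The source is locally
free of rank $2^nn!$ over $\Lambda$. The target contains $\cB$, which is
free over $\Lambda$ of the same rank, because $\Q[t]$ is free of rank
$2^nn!$ over the ring generated by the coefficients of $f$. The kernel is
therefore a torsion $\Lambda$-module, and so it is zero.
\end{proof}

\begin{thebibliography}{BBP}

\bibitem[B]{B} V. Benedetti,
{\em Bisymplectic Grassmannians of planes}, arXiv:1809.10902.

\bibitem[BBP]{BBP} V. Benedetti, S. Billi, and N. Perrin,
{\em Monodromy and big quantum cohomology of hyperplane sections of
(co)adjoint varieties}, arXiv:2610.26037.

\bibitem[BCK]{BCK} A. Bertram, I. Ciocan-Fontanine, and B. Kim,
{\em Gromov--Witten invariants for abelian and nonabelian quotients},
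J. Algebraic Geom. {\bf 17} (2008), 275--294.

\bibitem[BKT]{BKT} A. S. Buch, A. Kresch, and H. Tamvakis,
{\em Quantum Pieri rules for isotropic Grassmannians},
Invent. Math. {\bf 178} (2009), 345--405.

\bibitem[CK]{CK} I. Ciocan-Fontanine and B. Kim,
{\em Wall-crossing in genus zero quasimap theory and mirror maps},
Algebr. Geom. {\bf 1} (2014), 400--448; arXiv:1304.7056.

\bibitem[FK]{FK} A. Fonarev and A. Kuznetsov,
{\em Betti numbers of odd biisotropic symplectic Grassmannians},
arXiv:2610.03309.

\bibitem[G]{G} A. Givental,
{\em Equivariant Gromov--Witten invariants},
Internat. Math. Res. Notices (1996), no.~13, 613--663.

\bibitem[GP]{GP} T. Graber and R. Pandharipande,
{\em Localization of virtual classes},
Invent. Math. {\bf 135} (1999), 487--518.

\bibitem[GSZ]{GSZ} W. Gu, E. Sharpe, and H. Zou,
{\em GLSMs for exotic Grassmannians}, arXiv:2008.02281.

\bibitem[H]{H} M. Haiman,
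{\em Hilbert schemes, polygraphs and the Macdonald positivity conjecture},
J. Amer. Math. Soc. {\bf 14} (2001), 941--1006.

\bibitem[KKP]{KKP} B. Kim, A. Kresch, and T. Pantev,
{\em Functoriality in intersection theory and a conjecture of Cox, Katz,
and Lee}, J. Pure Appl. Algebra {\bf 179} (2003), 127--136.

\bibitem[K]{K} A. Kuznetsov,
{\em On K\"uchle varieties with Picard number greater than $1$},
Izv. Math. {\bf 79} (2015), 698--709.

\bibitem[ST]{ST} B. Siebert and G. Tian,
{\em On quantum cohomology rings of Fano manifolds and a formula of Vafa
and Intriligator}, Asian J. Math. {\bf 1} (1997), 679--695.

\bibitem[W]{W} R. Webb,
{\em The abelian-nonabelian correspondence for $I$-functions},
arXiv:1804.07786.

\end{thebibliography}

\end{document}
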